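# Back-reacting five-branes as supersymmetric junctions in five dimensional heterotic M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Five-branes are added to five dimensional heterotic M-theory as interfaces between regions of gauged supergravity, without using distributions. The axion on a five-brane is identified with the discontinuity of the hypermultiplet scalar $\sigma$, and supersymmetry fixes its Lagrangian to be a square root. For a brane on a rigid rational curve, the coupled bulk and brane action is locally supersymmetric to all orders in the tension, the axion gradient and the fermion fields. The vector multiplets of a rigid curve of higher genus are included at the level of fermion bilinears. Junction conditions are given for the bosons and the fermions, and it is shown that the axion cannot be left out.

## I. INTRODUCTION

The strongly coupled $E_8\times E_8$ heterotic string is described at low energy by eleven dimensional supergravity on a manifold with boundary [1,2]. Reduction on a Calabi-Yau three-fold gives a gauged supergravity in five dimensions, bounded by two walls [3].

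Moss replaced the distributions of the original theory by boundary conditions [4]. Moss, Omotani and Saffin carried this formulation down to five dimensions, keeping terms with up to two fermions [5]. Their model has no five-branes, although realistic gauge bundles generally need them for anomaly cancellation. They identified this as the main obstacle to further reductions, since no treatment of the back-reaction of a five-brane and its matter was available. As a partial remedy they suggested junction conditions for a brane whose content is ignored.

That content is known [6]. A five-brane on a rigid curve of genus $g$ carries $g$ vector multiplets and one chiral multiplet, made up of its position, an axion and a Goldstone fermion. Brändle and Lukas obtained the bosonic action in five dimensions, for $h_{1,1}=1$ and to second order in the axion gradient [7]. Locally supersymmetric actions exist for branes held at orbifold fixed planes [8], where parity removes half of the fields.

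For a moving brane, Bandos, de Azcárraga and Izquierdo showed that a bosonic brane action coupled to supergravity can preserve half of the local supersymmetry on the worldvolume. The other half has been used to gauge away the Goldstone fermion [9]. We adopt their gauge. The additional difficulty with a five-brane is that it is a magnetic source, so that both the gauging and one of the bulk scalars are discontinuous on it.

This paper constructs the junction. There are three results:

- **Rigid rational curves.** The action (12) couples the whole content of the brane to supergravity with any number of vector multiplets and hypermultiplets. The coupled action is exactly supersymmetric, including all four-fermion terms, and supersymmetry preserves the junction conditions.
- **Uniqueness.** Up to sign, (12) is the only Lagrangian built from the scalars and the axion gradient which allows continuous fermions. A brane with tension alone does not.
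- **Rigid curves of any genus.** The vector multiplets can be added with a Maxwell action and with their back-reaction. Here supersymmetry is established up to terms cubic in the fermions, as in Ref. [5].

The construction is local and does not alter the walls. Curves with moduli are not treated.

The signature is $-+\dots+$ and $\kappa_5=1$ until Sect. III G. We write $\gamma\cdot H=\gamma^aH_a$ and $\gamma\cdot F=\gamma^{\mu\nu}F_{\mu\nu}$. Indices are listed in table I.

*Table I. Index conventions.*

| Index | Description |
|---|---|
| $\mu,\nu,\rho$ | five dimensions |
| $a,b,c$ | tangent to the brane |
| $n$ | unit normal to the brane |
| $I,J$ | bulk vector fields |
| $x,x'$ | vector multiplet scalars |
| $X,Y$ | hypermultiplet scalars |
| $r,s$ | vector fields on the brane |
| $L,M$ | six dimensional frame (Appendix B) |

## II. THE BULK THEORY

We use the gauged supergravity of Refs. [10–12]. Its bosonic Lagrangian is

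$$
\mathcal L_0=\tfrac12R-\tfrac14a_{IJ}F^I_{\mu\nu}F^{J\mu\nu}-\tfrac12g_{xx'}\partial_\mu\phi^x\partial^\mu\phi^{x'}-\tfrac12g_{XY}D_\mu q^XD^\mu q^Y-U+\mathcal L_{CS},\tag{1}
$$

where $U$ is the potential and $\mathcal L_{CS}$ is the Chern-Simons term. The background flux gauges one isometry $k=\partial/\partial\sigma$ of the quaternionic manifold, with constant charges $\alpha_I$,

$$
D_\mu q^X=\partial_\mu q^X+\alpha_IA^I_\mu k^X.\tag{2}
$$

The vector multiplet geometry is described by functions $h^I(\phi)$, with

$$
\partial_xh^I=-\sqrt{2/3}\,h^I_x,\qquad a_{IJ}=h_Ih_J+h_{Ix}h^x_J.\tag{3}
$$

Indices are lowered with $a_{IJ}$ and $g_{xx'}$. We write $\alpha_x=\alpha_Ih^I_x$, and similarly for other charges.

Let $f(v)=v^Xf_X$ be the quaternionic vielbein, regarded as a matrix acting on $SU(2)$ doublets, and let $\omega$ be the anti-Hermitian $SU(2)$ connection. In a frame independent of $\sigma$, the moment map of $k$ is $\omega(k)$. We assume that it does not vanish, and rotate the frame so that

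$$
\omega(k)=ip\,\tau,\qquad \tau=\mathrm{diag}(1,-1),\qquad p>0.\tag{4}
$$

The only quaternionic identity required is derived in Appendix A:

$$
f(\nabla p)=\tfrac i2f(k)\,\tau.\tag{5}
$$

The fermions and the supersymmetry parameter $\varepsilon$ are symplectic Majorana spinors. Real combinations of products of $i\gamma_\mu$ and $i\tau$ respect the reality condition. The parts of the fermion transformations which contain no fermion fields are

$$
\delta_0\psi_\mu=(\nabla_\mu+\omega_XD_\mu q^X)\varepsilon+\tfrac{i}{4\sqrt6}h_IF^I_{\nu\rho}\left(\gamma_\mu{}^{\nu\rho}-4\delta_\mu^\nu\gamma^\rho\right)\varepsilon-\tfrac1{\sqrt6}\alpha_Ih^Ip\,\gamma_\mu\tau\varepsilon,\tag{6}
$$

$$
\delta_0\lambda_x=-\tfrac i2g_{xx'}\gamma^\mu\partial_\mu\phi^{x'}\varepsilon+\tfrac14h_{Ix}\,\gamma\cdot F^I\varepsilon+i\alpha_xp\,\tau\varepsilon,\tag{7}
$$

$$
\delta_0\zeta=-\tfrac i2\left(\gamma^\mu f(D_\mu q)+i\sqrt{3/2}\,\alpha_Ih^If(k)\right)\varepsilon.\tag{8}
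$$

The variation $\delta q^X$ is linear in $\zeta$, and the other bosons transform as

$$
\delta g_{\mu\nu}=\bar\varepsilon\gamma_{(\mu}\psi_{\nu)},\qquad
\delta\phi^x=\tfrac i2\bar\varepsilon\lambda^x,\qquad
\delta A^I_\mu=-\tfrac{i\sqrt6}{4}h^I\bar\varepsilon\psi_\mu-\tfrac12h^I_x\bar\varepsilon\gamma_\mu\lambda^x.\tag{9}
$$

Besides the local supersymmetry of the complete bulk action, we need three facts about its form when it is written with the torsion-free connection [10,12]:

1. The Lagrangian is $\mathcal L_0+\mathcal L_2+\mathcal L_4$, where the subscript counts fermions. Each term of $\mathcal L_2$ has one derivative or one factor of $\alpha_I$, and $\mathcal L_4$ has neither.
2. The boson variations are exactly linear in the fermions and contain no derivatives.
3. The terms omitted from (6)–(8) are quadratic in the fermions, with no derivatives and no $\alpha_I$.

## III. THE FIVE-BRANE JUNCTION

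### A. Brane action

The wrapped five-brane is a timelike hypersurface $\Sigma$ dividing spacetime into regions $\mathcal M_-$ and $\mathcal M_+$. We choose coordinates in which it lies at $y=0$, with the normal pointing into $\mathcal M_+$. All fields are smooth up to $\Sigma$ on each side. Jumps and averages are denoted by $[Z]=Z_+-Z_-$ and $\langle Z\rangle=\frac12(Z_++Z_-)$.

The charge of the brane is the jump in the flux, $[\alpha_I]=\beta_I$. Until Sect. III F, every field is required to be continuous except $\sigma$. Its jump $B=[\sigma]$ is unconstrained, and will be the axion on the brane. The gauge invariant gradient of $B$ is

$$
H_a=[D_a\sigma]=\partial_aB+\beta_IA^I_a.\tag{10}
$$

Define

$$
m=\sqrt{3/2}\,\beta_Ih^I,\qquad N=\left(m^2+H_aH^a\right)^{1/2},\tag{11}
$$

and restrict to fields with $N^2>0$. It follows from (3) that $\partial_xm=-\beta_x$.

The total action $S$ is the sum of the two complete bulk actions, each with its extrinsic curvature term on $\Sigma$, and

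$$
S_\Sigma=-2\int_\Sigma p\,N\,dv.\tag{12}
$$

There are no fermions in $S_\Sigma$. A square root of this kind is familiar from the flat three-brane in six dimensions [13], and Appendix B explains the resemblance.

### B. Junction conditions

Denote the bulk bosons by $u$, the fermions by $\theta$, and both together by $\Phi$. For a variation $v$ which respects the continuity conditions,

$$
\delta_vS=\int_{\mathcal M_\pm}E\cdot v+\int_\Sigma\left(J\cdot v_u+J_Bv_B\right).\tag{13}
$$

Here $E$ stands for the bulk field equations, and the $\sigma$ component of $v_u$ is the variation of $\sigma_-$. The fermion surface terms cancel between the two sides. We have

$$
J=\frac{\delta S_\Sigma}{\delta u}-[\pi],
$$

where $\pi=\partial\mathcal L/\partial(\partial_yu)$ are the momenta, including the volume element. The Chern-Simons and fermion contributions to $\pi$ are continuous, so they drop out of $J$.

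For the metric, $J=0$ is the Israel condition $[K_{ab}]-g_{ab}[K]=-T_{ab}$ [14]. Here $K_{ab}=\frac12\partial_ng_{ab}$ in normal coordinates, and $T_{ab}=-2p(Ng_{ab}-H_aH_b/N)$. Altogether, $J=0$ gives

$$
[K_{ab}]=-\frac{2p}{N}\left(\tfrac13m^2g_{ab}+H_aH_b\right),\tag{14}
$$

$$
a_{IJ}[F^J_{na}]=\frac{2p}{N}\beta_IH_a,\tag{15}
$$

$$
g_{xx'}[\partial_n\phi^{x'}]=-\frac{2pm}{N}\beta_x,\tag{16}
$$

$$
[D_nq^X]=2N\,\nabla^Xp.\tag{17}
$$

These conditions have no fermionic corrections. The remaining condition $J_B=0$ is the axion equation,

$$
g_{XY}k^XD_nq^Y=-\nabla^a\left(2pH_a/N\right)+\text{fermion bilinears}.\tag{18}
$$

Its left side is continuous by (17), since $p$ is independent of $\sigma$. As usual for a thin shell, the equation for the position of the brane is the jump in the normal-normal Einstein equation.

### C. Continuity of the fermion variations

Supersymmetry must preserve the continuity of the fermions. By fact 3, only $\delta_0\theta$ can jump. Introduce

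$$
\Theta=-\frac1N(m+i\gamma\cdot H)\gamma_n\tau.\tag{19}
$$

Since $\gamma_n$ anticommutes with $\gamma\cdot H$, we have $\Theta^2=1$. The matrix is also traceless and respects the reality condition, so each eigenspace contains four of the eight supersymmetries.

Let $\varepsilon$ be continuous. The discontinuous part of $\nabla_a$ is $\frac12K_{ab}\gamma^b\gamma_n$. The tangential field strengths $F^I_{ab}$ are continuous, and $[D_aq]=H_ak$. Therefore (6) gives

$$
[\delta_0\psi_a]=\tfrac12[K_{ab}]\gamma^b\gamma_n\varepsilon+\tfrac{i}{2\sqrt6}h_I[F^I_{nb}]\left(3\delta^b_a-\gamma_a\gamma^b\right)\gamma_n\varepsilon+p\left(iH_a-\tfrac13m\gamma_a\right)\tau\varepsilon.\tag{20}
$$

From (15), $h_I[F^I_{na}]=2\sqrt{2/3}\,pmH_a/N$. The first two terms of (20) become

$$
\frac pN\left(-\tfrac13m^2\gamma_a-H_a\,\gamma\cdot H+imH_a-\tfrac i3m\gamma_a\,\gamma\cdot H\right)\gamma_n\varepsilon
=\frac pN\left(iH_a-\tfrac13m\gamma_a\right)(m+i\gamma\cdot H)\gamma_n\varepsilon .
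$$

Hence

$$
[\delta_0\psi_a]=p\left(iH_a-\tfrac13m\gamma_a\right)\tau(1-\Theta)\varepsilon.\tag{21}
$$

For the gaugino we use (16), together with $h_{Ix}[\gamma\cdot F^I]=4p\beta_x\gamma_n\,\gamma\cdot H/N$:

$$
[\delta_0\lambda_x]=ip\beta_x\left(\frac{m\gamma_n-i\gamma_n\gamma\cdot H}{N}+\tau\right)\varepsilon=ip\beta_x\,\tau(1-\Theta)\varepsilon.\tag{22}
$$

For the hyperino we use (17) and (5):

$$
[\delta_0\zeta]=\tfrac12f(k)\left(N\gamma_n\tau+m-i\gamma\cdot H\right)\varepsilon=\tfrac12Nf(k)\gamma_n\,\tau(1-\Theta)\varepsilon.\tag{23}
$$

All three jumps vanish under the single condition

$$
\Theta\varepsilon=\varepsilon\quad\text{on }\Sigma.\tag{24}
$$

The remaining jump $[\delta_0\psi_y]$ is $[\partial_y\varepsilon]$ plus terms algebraic in $\varepsilon$, and we choose $[\partial_y\varepsilon]$ to cancel it. The boson variations are continuous by fact 2. In particular, $\delta B=0$.

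### D. Uniqueness

Replace $2pN$ in (12) by an arbitrary function $\Lambda(H^2,\phi,q)$, and let $\Lambda'=\partial\Lambda/\partial H^2$. The junction conditions now give

$$
[K_{ab}]=-\tfrac13(\Lambda-2H^2\Lambda')g_{ab}-2\Lambda'H_aH_b,\qquad h_I[F^I_{na}]=2\sqrt{2/3}\,m\Lambda'H_a.\tag{25}
$$

Substituting into (20), we find $[\delta_0\psi_a]=-\gamma_a\eta_1+iH_a\eta_2$, where

$$
\eta_2=\Lambda'(m+i\gamma\cdot H)\gamma_n\varepsilon+p\tau\varepsilon,\qquad
\eta_1=\tfrac13m\,\eta_2+\tfrac16(\Lambda-2N^2\Lambda')\gamma_n\varepsilon.\tag{26}
$$

Suppose that $H_a\ne0$ and that the jump vanishes for some $\varepsilon\neq0$. Contraction with a non-null vector orthogonal to $H_a$ gives $\eta_1=0$, and then $\eta_2=0$.

The matrix $(m+i\gamma\cdot H)\gamma_n$ commutes with $\tau$ and squares to $N^2$, so $\eta_2=0$ requires $N^2\Lambda'^2=p^2$. Next, $\eta_1=0$ requires $\Lambda=2N^2\Lambda'$. It follows that $\Lambda=\pm2pN$, and positive tension selects (12).

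A brane with tension alone has $\Lambda'=0$ and $\eta_2=p\tau\varepsilon\ne0$. It leaves no supersymmetry compatible with continuous fermions wherever $H_a\ne0$. Imposing $H_a=0$ instead would force $\beta_IF^I_{ab}=0$ on the brane. Parity supplies this constraint at an orbifold plane, but nothing supplies it in the bulk. For general bulk fields, the content of the five-brane cannot be ignored.

### E. Invariance of the action

We now show that $\delta S=0$ for all continuous fields and all parameters obeying (24). No field equations or junction conditions are assumed. We take $\varepsilon$ to have compact support away from the walls.

When $J\ne0$, the variation $\delta\theta$ is discontinuous, and the action has to be defined for such variations. Write the fermion kinetic term as $\frac12\theta\cdot Q^\mu\partial_\mu\theta$, where $\theta\cdot Q^\mu\theta'=-\theta'\cdot Q^\mu\theta$ and the volume element is included. The matrix $Q^y$ does not involve $\psi_y$. Add to the action

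$$
S_\theta=\tfrac12\int_\Sigma\langle\theta\rangle\cdot Q^y[\theta].\tag{27}
$$

This vanishes for continuous fermions. Its variation there cancels the surface term $-\frac12\theta\cdot Q^y[v_\theta]$ of the bulk action. Equation (13) therefore holds for discontinuous $v_\theta$ too, and we can apply it with $v=\delta\Phi$ and $v_B=0$.

The only derivative of $\varepsilon$ in the transformation rules is the one in $\delta\psi_\mu$. Local supersymmetry of the bulk action then implies, on each side,

$$
E\cdot\delta\Phi=\partial_\mu(\mathcal E^\mu\varepsilon),\tag{28}
$$

where $\mathcal E^\mu$ is the gravitino field equation. This identity holds separately at each order in $\theta$. Beyond first order, $\mathcal E^\mu$ is just $\partial\mathcal L_4/\partial\psi_\mu$, which is continuous by fact 1. Its surface terms cancel between the two sides, and only the first order part of (28) contributes to $\delta S$.

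That part is $E_0\cdot\delta u+\delta_0\theta\cdot\mathcal D\theta$. Here $E_0$ is the field equation of $\mathcal L_0$, and $\mathcal D=Q^\mu\partial_\mu+\dots$ is the symmetric operator defined by $\mathcal L_2$. Green's identity gives

$$
\delta_0\theta\cdot\mathcal D\theta=\theta\cdot\mathcal D\delta_0\theta-\partial_\mu(\theta\cdot Q^\mu\delta_0\theta).
$$

The expression $E_0\cdot\delta u+\theta\cdot\mathcal D\delta_0\theta$ contains no derivatives of $\theta$. By bulk supersymmetry, it integrates to zero for every $\theta$ of compact support on one side. Thus

$$
E_0\cdot\delta u+\theta\cdot\mathcal D\delta_0\theta=0\tag{29}
$$

pointwise. Integrating the remaining divergence in (13) gives the exact result

$$
\delta S=\int_\Sigma\mathcal I,\qquad \mathcal I=\theta\cdot Q^y[\delta_0\theta]+J\cdot\delta u.\tag{30}
$$

Next we show that $\mathcal I$ is independent of the jumps $[\partial_yu]$. Write

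$$
E_0=\mathcal G\,\partial_y^2u+\dots,\qquad \delta_0\theta=\mathcal N\,\partial_yu+\dots,
$$

where $\mathcal G$ and $\mathcal N$ contain no derivatives of the fields and are continuous. The momenta are $\pi=-\mathcal G\,\partial_yu+\dots$. Both $J$ and $[\delta_0\theta]$ are therefore affine in $[\partial_yu]$, and the coefficient of $[\partial_yu]$ in $\mathcal I$ is

$$
\theta\cdot Q^y\mathcal N+\delta u\cdot\mathcal G.\tag{31}
$$

This is also the coefficient of $\partial_y^2u$ in the identity (29), so it vanishes.

We may therefore evaluate $\mathcal I$ at any point using whichever jumps $[\partial_yu]$ we please, without changing $\Theta$. Choose them to satisfy (14)–(17), which is always possible. Then $J=0$, and $Q^y[\delta_0\theta]=0$ by (21)–(24). Hence $\mathcal I=0$, and **the action is invariant to all orders in $\beta_I$, $H_a$ and the fermions.**

It follows that the field equations and junction conditions transform into one another. We have established the identity

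$$
\int_{\mathcal M_\pm}E\cdot\delta\Phi+\int_\Sigma J\cdot\delta u=0 .
$$

Differentiate it at a solution along any allowed variation $v$, adjusting $\varepsilon$ to maintain (24). Terms with an undifferentiated $E$ or $J$ vanish. On a solution, $\delta\Phi$ is itself an allowed variation with $\delta B=0$, by Sect. III C. What remains is $S''(v,\delta\Phi)=0$, where $S''$ is the second variation of the action. Since $S''$ is symmetric and $v$ is arbitrary, $\delta\Phi$ solves the linearised bulk equations and the linearised conditions (14)–(18).

### F. Vector multiplets on the brane

A rigid curve of genus $g$ adds vector fields $w^r_a$, with field strengths $W^r_{ab}$, and gauginos $\chi^r$. Their couplings are given by the period matrix $\Pi_{rs}$ [6,7], which is constant when the complex structure is fixed. The supercurrent of these fields makes the bulk fermions jump, so we now relax the continuity conditions. In this subsection we assume $m\ne0$ and drop terms cubic in the fermions from the supersymmetry variation.

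Using average values of the bulk fields, define

$$
\tilde g_{ab}=g_{ab}+\frac{H_aH_b}{m^2},\qquad
\Psi_a=\tfrac12(1+\Theta)\left(\langle\psi_a\rangle-\frac{H_a}{m^2}\beta_x\langle\lambda^x\rangle\right).\tag{32}
$$

The metric $\tilde g$ is Lorentzian because $N^2>0$. Appendix B shows that spinors obeying (24) are four dimensional Majorana spinors for this metric, with Dirac matrices $\tilde\gamma_a$ and chirality $\tau$. It also shows that

$$
\delta\tilde g_{ab}=\bar\varepsilon\tilde\gamma_{(a}\Psi_{b)},\qquad
\delta_0\Psi_a=\tilde D_a\varepsilon+\tilde\gamma_a\tilde\eta,\qquad \tilde D_a=\tilde\nabla_a+i\mathcal V_a\tau,\tag{33}
$$

for a real composite vector $\mathcal V_a$ and a spinor $\tilde\eta$. These are the supersymmetry and special supersymmetry transformations of $N=1$ conformal supergravity. The corresponding statement for an orbifold plane is due to Kugo and Ohashi [15].

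We can now use the standard action for Abelian vector multiplets,

$$
S_V=-\int_\Sigma d\tilde v\;\mathrm{Im}\,\Pi_{rs}\left(\tfrac14W^r_{ab}W^{s\,ab}+\tfrac12\bar\chi^r\tilde\gamma^a\tilde D_a\chi^s+\tfrac14\bar\Psi_a\tilde\gamma^{bc}\tilde\gamma^a\chi^rW^s_{bc}\right).\tag{34}
$$

Indices are raised with $\tilde g$, and the topological term $\mathrm{Re}\,\Pi_{rs}W^r\wedge W^s$ may be added. To the order considered, this action is invariant under any transformation of the form (33), accompanied by $\delta w^r_a=\frac12\bar\varepsilon\tilde\gamma_a\chi^r$ and $\delta\chi^r=-\frac14\tilde\gamma\cdot W^r\varepsilon$ [16].

The discontinuities are accommodated by evaluating $S_\Sigma$ on average values and extending (27) to

$$
S_{\rm int}=\int_\Sigma\left(\langle\pi\rangle\cdot[u]+\tfrac12\langle\theta\rangle\cdot Q^y[\theta]\right),\tag{35}
$$

where the first term runs over $g_{ab}$, $A^I_a$ and $\phi^x$. The hypermultiplet scalars are still continuous, apart from $\sigma$. Variation of the average momenta and fermions gives, at leading order,

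$$
[u]=-\frac{\delta S_V}{\delta\langle\pi\rangle},\qquad Q^y[\theta]=-\frac{\delta S_V}{\delta\langle\theta\rangle}.\tag{36}
$$

Normal derivatives enter $S_V$ only through $\mathcal V_a$, so the bosonic jumps are bilinear in $\chi$. The fermionic jumps are proportional to the supercurrent. Since $\zeta$ does not appear in (34), we have $[\zeta]=0$ and again $\delta B=0$. Variation of $\langle u\rangle$ gives $J+\delta S_V/\delta\langle u\rangle=0$, which adds the back-reaction of the vector fields to (14)–(16).

To check supersymmetry, we impose $[\zeta]=0$ and count $[u]$ as a fermion bilinear. The variation of everything except $S_V$ then has three parts:

- The bosonic surface terms give $-[\pi\cdot\delta u]+\langle\pi\rangle\cdot[\delta u]=-[\pi]\cdot\langle\delta u\rangle$. Together with $\delta S_\Sigma$, this makes $J\cdot\langle\delta u\rangle$.
- The fermionic surface terms, including those from (35), give $-[\theta]\cdot Q^y\langle\delta_0\theta\rangle$.
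- The bulk integral gives $[\theta\cdot Q^y\delta_0\theta]=\langle\theta\rangle\cdot Q^y[\delta_0\theta]+[\theta]\cdot Q^y\langle\delta_0\theta\rangle$.

Their sum is $\mathcal I$ evaluated at $\theta=\langle\theta\rangle$, which vanishes by Sect. III E. Since $S_V$ is separately invariant, so is the total action. No expansion in $\beta_I$ or $H_a$ has been made.

### G. Heterotic variables and gaugino condensates

The bulk fields of Ref. [5] are recovered by reversing the sign of the gamma matrices and setting

$$
h^I=\tfrac2{\sqrt3}b^i,\qquad a_{IJ}=\tfrac12G_{ij},\qquad A^I=-\mathcal A^i,\qquad p=\frac1{4V}.\tag{37}
$$

The hypermultiplet kinetic term is $-\frac14V^{-2}\left((\partial V)^2+(\mathcal D\sigma)^2\right)-V^{-1}|\partial\xi|^2$, so that $\nabla p=-\frac12\partial/\partial V$. With $\beta=\beta_ib^i$, the brane action becomes

$$
S_\Sigma=-\frac1{2\kappa_5^2}\int_\Sigma V^{-1}N\,dv,\qquad N=\sqrt{2\beta^2+H_aH^a},\qquad H_a=\partial_aB-\beta_i\mathcal A^i_a.\tag{38}
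$$

For a rational curve the fermions are continuous, and the bosonic junction conditions are

$$
\begin{aligned}
[K_{ab}]&=-\frac{\frac23\beta^2g_{ab}+H_aH_b}{2VN}, & G_{ij}[\mathcal F^j_{na}]&=-\frac{\beta_iH_a}{VN},\\
G^\perp_{ij}[\partial_nb^j]&=\frac{\beta\beta_i^\perp}{VN}, & [\partial_nV]&=-N,
\end{aligned}\tag{39}
$$

together with $[\mathcal D_n\sigma]=[\partial_n\xi]=0$.

There are two checks on the normalisation. At $H_a=0$ and $\beta>0$, the tension is $\beta/(\sqrt2\,V\kappa_5^2)$ and $[\partial_nV]=-\sqrt2\beta$. These match the wall terms of Ref. [5], with $\beta$ in place of $\alpha$.

For $h_{1,1}=1$, the vector field of Ref. [7] is $A/\sqrt6$ up to sign. Their axion gradient $j_a$ then satisfies $H^2=4m^2j^2$, and $N=|m|(1+2j^2+\dots)$. This reproduces the combination $V^{-1}(1+2j^2)$ in their Eq. (4.5), which was obtained by reduction from eleven dimensions. The higher powers of $H_a$ in (38) have been fixed here by supersymmetry rather than by reduction.

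Any number of disjoint branes can be inserted between the walls. The fluxes at the walls then differ by the sum of the brane charges, which is the anomaly cancellation condition [6]. Anti-five-branes are included by taking $\beta<0$. Their tension is positive, and at $H_a=0$ the condition (24) selects the opposite half of the supersymmetry.

In Ref. [5], a gaugino condensate twists the chirality of the gravitino at a wall and sources a flux $\partial_n\xi$. In the junction constructed here, both $\xi$ and $\partial_n\xi$ are continuous. The fermions are continuous as well when the brane supercurrent vanishes. The five-brane therefore transmits the induced flux and adds no localised twist of its own.

## IV. CONCLUSION

A five-brane can be included in five dimensional heterotic M-theory with its back-reaction and without distributions. For a rigid rational curve the theory consists of the bulk supergravity and the single term (12), and its local supersymmetry is exact. The four-fermion terms cause no difficulty because they are continuous across the brane. For rigid curves of higher genus the result is weaker, since it uses the Maxwell action and omits cubic fermion variations.

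Three problems remain. First, a curve which moves in a family has extra chiral multiplets, and these have not been coupled.

Second, although Sects. III A–E apply to any quaternionic manifold, they join the two sides by an isometry. When the $H^{2,1}$ moduli vary, a five-brane should also shift the periods of the three-form by a moduli-dependent amount, and this is not included.

Third, the walls are unchanged. Their matter content depends on the chosen bundles, and the residual variation of the Chern-Simons term found in Ref. [5] is not removed. The results here show that the five-branes add nothing to that variation, at the orders stated.

## APPENDIX A: THE QUATERNIONIC IDENTITY

The vielbein, metric and $SU(2)$ curvature $\mathcal R=d\omega+\omega\wedge\omega$ are related by [11]

$$
f(v)^\dagger f(v')=\tfrac12g(v,v')-\mathcal R(v,v').\tag{A1}
$$

Since $\omega$ is independent of $\sigma$, we have $\mathcal R(v,k)=v(ip\tau)+[\omega(v),ip\tau]$, where the bracket is a commutator. Taking the trace with $\tau$ gives

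$$
\mathrm{tr}\,\tau\mathcal R(v,k)=2i\,g(v,\nabla p).
$$

Applying (A1) to both sides,

$$
\mathrm{tr}\,f(v)^\dagger\left(2if(\nabla p)+f(k)\tau\right)=0\quad\text{for all }v.
$$

The matrices $f(v)$ span all matrices of their size over the complex numbers, and (5) follows.

## APPENDIX B: THE INDUCED CONFORMAL SUPERGRAVITY

Five dimensional supergravity with a chosen vector multiplet can be arranged into the fields of six dimensional conformal supergravity [17]. We verify the part of this relation that is needed, and then restrict it to the brane.

Let $\hat A=\beta_IA^I$ and $\hat F=d\hat A$. Introduce an auxiliary coordinate $z$, on which nothing depends, and define

$$
ds_6^2=ds_5^2+(e^6)^2,\qquad e^6=\frac{dz+\hat A}{m},\qquad\psi_6=-\frac{\beta_x\lambda^x}{m}.\tag{B1}
$$

Take

$$
\Gamma_\mu=\begin{pmatrix}0&\gamma_\mu\\\gamma_\mu&0\end{pmatrix},\qquad\Gamma_6=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
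$$

The spinors $\varepsilon$ and $\psi_M$ occupy the upper components, and the conjugate spinor is $(0,\bar\varepsilon)$. From (9),

$$
\delta m=\tfrac i2m\,\bar\varepsilon\psi_6,\qquad\delta\hat A_\mu=\tfrac12m\left(-i\bar\varepsilon\psi_\mu+\bar\varepsilon\gamma_\mu\psi_6\right).
$$

It follows that

$$
\delta(ds_6^2)=\bar\varepsilon\,\Gamma_L\psi_M\,e^Le^M.\tag{B2}
$$

On upper components, the spin connection of (B1) gives

$$
\hat\nabla_\mu=\nabla_\mu-\frac{i}{4m}\hat F_{\mu\nu}\gamma^\nu,\qquad
\hat\nabla_6=-\frac{\gamma\cdot\hat F}{8m}-\frac{i\,\gamma^\mu\partial_\mu m}{2m}.\tag{B3}
$$

Equations (3) and (7) give

$$
\delta_0\psi_6=\left(-\frac{i\,\gamma^\mu\partial_\mu m}{2m}-\frac{\gamma\cdot\hat F}{4m}+\frac{h_I\gamma\cdot F^I}{2\sqrt6}-\frac{i\beta^x\alpha_x}{m}p\tau\right)\varepsilon.\tag{B4}
$$

We use the identities

$$
\gamma_\mu\,\gamma\cdot F-\gamma\cdot F\,\gamma_\mu=4F_{\mu\nu}\gamma^\nu,\qquad
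F_{\nu\rho}(\gamma_\mu{}^{\nu\rho}-4\delta^\nu_\mu\gamma^\rho)=\tfrac32\gamma\cdot F\,\gamma_\mu-\tfrac12\gamma_\mu\,\gamma\cdot F .
$$

With these, (6) and (B4) combine into

$$
\delta_0\psi_M=\left(\hat\nabla_M+\Omega_M+T\,\Gamma_M\right)\varepsilon+\Gamma_M\eta.\tag{B5}
$$

Here $\eta$ occupies the lower components, and

$$
\begin{aligned}
T&=\tfrac1{16}\left(\sqrt6\,h_IF^I_{\mu\nu}-\hat F_{\mu\nu}/m\right)\Gamma^{\mu\nu}\Gamma_6,\\
\eta&=\tfrac i{16}\left(\gamma\cdot\hat F/m-\tfrac2{\sqrt6}h_I\gamma\cdot F^I\right)\varepsilon-\tfrac1{\sqrt6}\alpha_Ih^Ip\,\tau\varepsilon,\\
\Omega_\mu&=\omega_XD_\mu q^X,\qquad\Omega_6=ip\tau\left(\tfrac1{\sqrt6}\alpha_Ih^I-\beta^x\alpha_x/m\right).
\end{aligned}\tag{B6}
$$

Equation (B5) holds on each side of $\Sigma$. It is affine in the quantities which jump, so it also holds for their averages.

Embed the brane at $y=0$, $z=B(x)$. The form $e^6$ pulls back to $H/m$, so the induced metric is $\tilde g$. The two unit normals are $n$ and $n'=(me^6-H)/N$, and

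$$
\Theta=i\tau\,\Gamma_{n'}\Gamma_n.\tag{B7}
$$

Let $P=\frac12(1+\Theta)$. The field $\Psi_a$ in (32) is $P$ applied to the pull-back of $\langle\psi_M\rangle$.

The projector commutes with the tangential matrices $\Gamma_a$, and on its image $\Gamma_{n'}\Gamma_n=-i\tau$. Six dimensional chirality then makes $\Gamma_{0123}=\pm i\tau$ in an orthonormal frame. The real Dirac matrices on the image can be taken as $\tilde\gamma_a=i\sigma_1\Gamma_a\Gamma_n$, where $\sigma_1$ acts on the doublet index. They anticommute with $\tau$. This identifies the image with the Majorana spinors of chirality matrix $\tau$.

The bilinear $\bar\varepsilon\Gamma_a\psi$ is invariant under normal rotations and under $SU(2)$. The product of generators (B7) can therefore be moved from one spinor to the other, giving $\bar\varepsilon\Gamma_a\psi=\bar\varepsilon\Gamma_aP\psi$. Since $\delta B=0$, the pull-back of (B2) is the first equation in (33).

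Finally, pull back (B5) and apply $P$, using a frame adapted to the brane:

- In $\hat\nabla_a$, the second fundamental forms multiply matrices which anticommute with $\Theta$, and are projected out. What remains is $\tilde\nabla_a$ and the normal connection, which is a real multiple of $i\tau$.
- In $\Omega_a$, only the component along $i\tau$ survives.
- In $T$, only the terms $\Gamma^{abc}$ and $\Gamma^a\Gamma_{n'}\Gamma_n$ survive. Together they act as $i\tau\,t^b\Gamma_b$ for a real vector $t^b$. Their contribution is $2it_a\tau\varepsilon-\Gamma_a(i\tau\,t^b\Gamma_b\varepsilon)$.
- The last term becomes $\Gamma_aP\eta$.

Apart from $\tilde\nabla_a\varepsilon$, every term is either a real vector times $i\tau\varepsilon$, or $\tilde\gamma_a$ acting on a spinor. Collecting the two types defines $\mathcal V_a$ and $\tilde\eta$, and gives the second equation in (33).
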